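\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Purity Conjecture in every symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weak separation and chord separation of subsets of $\{1,\ldots,m\}$ are preserved by rotations, reflections and complementation. Karpman proved a version of the Purity Conjecture for collections invariant under one such symmetry, the one which defines the Lagrangian Grassmannian. We treat an arbitrary group $\Gamma$ of these symmetries. All $\Gamma$-invariant chord separated collections which are maximal by inclusion have the same size, which we compute. Purity also holds for weakly separated collections in any invariant positroid, provided every reflection in $\Gamma$ comes with complementation. For the remaining groups one must count orbits rather than sets, and we determine exactly when purity in this sense holds for the $k$-element subsets of $\{1,\ldots,m\}$. It fails for one explicit family of dihedral groups.
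\end{abstract}

\maketitle

\section{Introduction}

Label the vertices of a regular polygon by $[m]=\{1,\ldots,m\}$. Two subsets $X,Y\subseteq[m]$ are \emph{chord separated} if some chord has $X\setminus Y$ on one side and $Y\setminus X$ on the other. For sets of equal size, this is the \emph{weak separation} of Leclerc and Zelevinsky \cite{LZ}. The Purity Conjecture \cite{LZ,Sco} asserts that every weakly separated collection of $k$-element sets which is maximal by inclusion has $k(m-k)+1$ members. It was proved by Danilov, Karzanov and Koshevoy \cite{DKK10} and by Oh, Postnikov and Speyer \cite{OPS}. The latter authors identified these collections with the face labels of Postnikov's reduced plabic graphs \cite{Pos}, and treated all positroids. Galashin \cite{Gal} proved purity for chord separation, using tilings of a three-dimensional zonotope.

Separation is preserved by the group $D_m\times\langle c\rangle$, where $D_m$ is the symmetry group of the polygon and $c$ is complementation. Given a subgroup $\Gamma$, one can ask whether purity persists among $\Gamma$-invariant collections. Karpman \cite{Kar} proved that it does, in every positroid of type $C$, when $m=2k$ and $\Gamma$ is generated by the reflection $i\mapsto m+1-i$ composed with $c$. Danilov, Karzanov and Koshevoy \cite{DKK20} proved purity for the same involution and all $m$, for strongly, weakly and chord separated collections in $2^{[m]}$.

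For rotations, the results we know concern existence. Chen, Galloway, Hughes and Wei \cite{CGHW}, extending work of Pasquali, Th\"ornblad and Zimmermann \cite{PTZ}, showed that a rotation of order $d$ preserves some weakly separated collection of size $k(m-k)+1$ exactly when $k\equiv0,\pm1\pmod d$. Fraser \cite{Fra} constructed particular rotation-invariant collections which test total positivity on the fixed locus in the Grassmannian. Fixed loci of other symmetries are studied by Shevchenko \cite{Shev} and Tessler \cite{Tes}.

Here we treat all subgroups $\Gamma$ at once. Call an element of $\Gamma$ \emph{plain} if it lies in $D_m$, and let ``maximal'' mean maximal by inclusion among $\Gamma$-invariant collections. Our main results, Theorems \ref{chord} and \ref{main}, are as follows.
\begin{enumerate}
\item For every $\Gamma$, all maximal chord separated collections in $2^{[m]}$ have the same size and the same number of orbits.
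\item If $\Gamma$ has no plain reflection, all maximal weakly separated collections in $\binom{[m]}{k}$ have the same size.
\item All maximal weakly separated collections in $\binom{[m]}{k}$ have the same number of orbits, except possibly when $\Gamma\subseteq D_m$ is dihedral of order $2d\geq6$ and has orbits of both sizes $d$ and $2d$ on $[m]$. For these groups we give a necessary and sufficient condition on $k$.
\end{enumerate}
The purity statements in (2) and (3) pass to invariant positroids (Corollary \ref{positroid}), so they contain the main theorem of \cite{Kar}. Statement (1) contains \cite[Theorem 1.4]{DKK20}. Remark \ref{examples} shows that the restrictions in (2) and (3) cannot be dropped.

The proof describes the maximal collections. The group $\Gamma$ determines a family of \emph{rigid} subsets of $[m]$, introduced in Section \ref{rigid_sec}. After some preparation in Section \ref{frame_sec}, we show in Section \ref{tiling_sec} that a maximal collection is the vertex set of a fine zonotopal tiling with exactly one hole for each maximal rigid set. Zonotopal tilings were applied to Karpman's involution in \cite{DKK20}. The arguments there and in \cite{Kar} are organized around the axis of that involution. We work upward through the levels of a tiling, in the spirit of \cite{Gal}. Section \ref{orbit_sec} counts orbits, and Section \ref{main_sec} completes the proofs.

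\section{Background}

\subsection{Intervals, diagonals and crossings}

We assume $m\geq4$, and regard $[m]$ as a regular polygon inscribed in the unit circle. Let $P$ be a finite subset of the circle. An \emph{interval} of $P$ is a set of cyclically consecutive points of $P$; we allow $\emptyset$ and $P$. Two-element intervals are \emph{sides}, and the other two-element subsets are \emph{diagonals}. The \emph{blocks} of $S\subseteq P$ are the maximal nonempty intervals contained in $S$. We write $LS$ for a disjoint union $L\cup S$.

Sets $X$ and $Y$ \emph{cross at} a cyclically ordered quadruple $a,u,b,w$ if one of $X\setminus Y$, $Y\setminus X$ contains $a,b$ and the other contains $u,w$. If there is no such quadruple, they are \emph{separated}. A collection is separated if its members are pairwise separated. An interval of $P$ is separated from every subset of $P$. If $X$ and $Y$ cross, then every point of their symmetric difference belongs to a quadruple at which they cross. For a collection $\cC$, we put $\cC_k=\cC\cap\binom{[m]}k$.

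\subsection{Symmetries}

Fix a subgroup $\Gamma$ of $D_m\times\langle c\rangle$. Its plain elements form a normal subgroup $\Gamma_0$, and the others are called \emph{twisted}. We write $g(X)$ for the image of $X$ under the isometry underlying $g$. The action on subsets is
\[g\cdot X=g(X)\quad(g\text{ plain}),\qquad g\cdot X=[m]\setminus g(X)\quad(g\text{ twisted}).\]

\begin{defn}
A collection is \emph{symmetric} if it is separated and $\Gamma$-invariant. As in \cite{Kar}, a set $X$ is \emph{admissible} if it is separated from $g\cdot X$ for all $g\in\Gamma$.
\end{defn}

If $c\in\Gamma$, only intervals are admissible, so there is a unique maximal symmetric collection and purity is trivial. \emph{We assume from now on that $c\notin\Gamma$.} Thus each isometry underlies at most one element of $\Gamma$.

\subsection{Weakly separated collections and positroids}

See \cite{OPS,Pos} for positroids, Grassmann necklaces and plabic graphs. If $\cM$ is a positroid with Grassmann necklace $\cI$, a \emph{collection in $\cM$} is a separated collection $\cA$ with $\cI\subseteq\cA\subseteq\cM$. For cyclically ordered $a,u,b,w$, a \emph{square move} replaces $N\{a,b\}$ by $N\{u,w\}$ in a collection which contains $Ne$ for all four sides $e$ of $\{a,u,b,w\}$.

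\begin{thm}[\cite{OPS}]\label{ops}
The maximal separated collections in $\binom{[m]}k$ have size $k(m-k)+1$ and are connected by square moves. The maximal collections in a positroid $\cM$ are the sets of face labels of reduced plabic graphs for $\cM$, and all have the same size.
\end{thm}

\begin{thm}[{\cite[Theorem 3 and Remark 1]{DKK13}}]\label{inout}
Let $\cM\subseteq\binom{[m]}k$ be a positroid with necklace $\cI$. If $k$-element sets $X\in\cM$ and $Y\notin\cM$ are separated from all members of $\cI$, then they are separated from each other.
\end{thm}

\subsection{Zonotopal tilings}

Let $v_i=(\cos\frac{2\pi i}m,\sin\frac{2\pi i}m,1)$ and $v_X=\sum_{i\in X}v_i$. For disjoint $N,T\subseteq[m]$, put $Z(N,T)=v_N+\sum_{i\in T}[0,v_i]$. A \emph{fine tiling} is a face-to-face subdivision of $Z=Z(\emptyset,[m])$ into \emph{tiles} $Z(N,T)$ with $|T|=3$. We call $T$ the \emph{type} of the tile, and the sets $NS$ with $S\subseteq T$ its \emph{vertices}. It is classical that each triple is the type of exactly one tile; see \cite{She}.

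\begin{thm}[{\cite[Theorem 1.2]{Gal}}]\label{gal}
The maximal separated collections $\cV\subseteq2^{[m]}$ are the vertex sets of the fine tilings of $Z$. They satisfy $|\cV|=\sum_{i=0}^3\binom mi$ and $|\cV_k|=k(m-k)+1$ for all $k$.
\end{thm}

\begin{lem}\label{down}
Let $X$ be a vertex of a fine tiling which is not an interval. Then $v_X$ is interior to $Z$, and the tiling has a two-dimensional face $Z(L,e)$ with $X=Le$.
\end{lem}

\begin{proof}
If $v_X$ maximizes a nonzero linear functional on $Z$, then $X$ is cut from the polygon by a line, and is an interval. Hence $v_X$ is interior, and some tile $Z(N,T)$ with vertex $X$ contains $v_X-(0,0,\epsilon)$ for small $\epsilon>0$. If $|X\setminus N|\leq1$, we can write $T=\{a,b,w\}$ so that $(0,0,1)+\beta v_b+\gamma v_w$ is a multiple of $v_a$, with $\beta,\gamma\geq0$. This is impossible, since $(0,0,1)$ is interior to the cone spanned by the $v_i$, and $v_a$ is on its boundary. So we may take for $e$ two elements of $X\setminus N$.
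\end{proof}

\section{Admissible sets and rigid sets}\label{rigid_sec}

\begin{defn}
A set $F\subseteq[m]$ with $|F|\geq4$ is \emph{rigid} if one of the following holds.
\begin{enumerate}
\item[(R1)] The stabilizer of $F$ in $\Gamma_0$ is transitive on $F$.
\item[(R2)] $|F|=4$, and $\Gamma$ has a plain element exchanging the two diagonals of $F$, or a twisted element whose isometry preserves both.
\item[(R3)] $F$ is a regular polygon with $|F|$ even, and $\Gamma$ has a twisted reflection through each vertex of $F$.
\item[(R4)] $F$ is a hexagon $\{p,q,u,s(u),t(u),st(u)\}$, where $s\in\Gamma$ is a plain reflection, $t\in\Gamma$ is a twisted reflection fixing $p$ and $q$, and their axes are perpendicular.
\end{enumerate}
Let $\cR$ be the family of rigid sets which are maximal by inclusion.
\end{defn}

\begin{lem}\label{rigid}
If $F$ is rigid and $X$ is admissible, then $S=X\cap F$ is an interval of $F$.
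\end{lem}

\begin{proof}
If $g(F)=F$, then $S$ is separated from $g(S)$ when $g$ is plain, and from $F\setminus g(S)$ when $g$ is twisted. This settles (R2). The complement of $X$ is also admissible, so we may replace $S$ by $F\setminus S$ when convenient.

Suppose a plain element rotates $F$ by one step. A set with two or more blocks crosses its shift, at the first points of two blocks and the successors of their last points. So $S$ is an interval.

In the remaining case of (R1), any two neighbors in $F$ are exchanged by a plain reflection. In this case and in (R3), rotation by two steps is plain, and we may label $F$ by $\ZZ/2n$. By the preceding paragraph, $S$ meets the set of even points in an interval of that set. Suppose $S$ is not an interval of $F$. Then some block of $S$ or of $F\setminus S$ has no even point, and so is a singleton. Relabeling, we may assume $0\in S$, $\pm1\notin S$ and $S\neq\{0\}$.

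Consider (R1). For a plain reflection $s$, the set $S\setminus s(S)$ lies on one side of the axis, since two points on opposite sides would give a crossing together with their images. Apply this to $i\mapsto1-i$ and $i\mapsto-1-i$. For $1\leq i\leq n$, we find that $i\in S$ implies $1-i\in S$, and $-i\in S$ implies $i-1\in S$. A nonzero element of $S$ nearest to $0$ now gives a contradiction.

Consider (R3). If $y\in S\setminus\{0\}$ then $-y\notin S$, since otherwise $S$ crosses $F\setminus(-S)$ at $0,1,y,-1$. Suppose $2\in S$. For even $y\in S\setminus\{0\}$ we must have $y+2\in S$, or else $S$ crosses $F\setminus(2-S)$ at $0,1,2,-y$. Hence $-2\in S$, a contradiction. So $2\notin S$, and likewise $-2\notin S$. Let $y_1$ and $y_2$ be the first and last elements of $S$ in $\{3,\ldots,2n-3\}$. Then $S$ crosses $S+2$ at $0,2,y_1,y_2+2$, again a contradiction.

For (R4), label $F$ by $\ZZ/6$ with $t(i)=-i$ and $s(i)=3-i$, and assume $|S|\leq3$. The union of any two antipodal pairs satisfies (R2), by way of $st$. If $S$ contained an antipodal pair it would miss another, so it contains none. If $S$ is not an interval, it is therefore $\{i,i+2\}$ or $\{i,i+2,i+4\}$. Each of these meets one of
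\[\{0,1,2,3\},\quad\{3,4,5,0\},\quad\{5,0,1,3\},\quad\{0,2,3,4\}\]
in a diagonal, and these four sets satisfy (R2).
\end{proof}

\section{Frames and symmetric polygons}\label{frame_sec}

\begin{defn}
A \emph{frame} is a pair $(L,P)$ of disjoint subsets of $[m]$ with $|P|\geq4$. Its \emph{boundary} consists of the sets $LS$ with $S$ an interval of $P$, and its \emph{corner} of those with $|S|\leq2$. Its \emph{interior} consists of the sets $LS$ with $S\subseteq P$ not an interval.
\end{defn}

For $u\notin P$, the \emph{side of $P$ at $u$} is the pair of consecutive points of $P$ between which $u$ lies.

\begin{lem}\label{frame}
Let $(L,P)$ be a frame.
\begin{enumerate}
\item Suppose $X$ is separated from the corner and crosses $LS$, where $S\subseteq P$. Then there is a diagonal $e\subseteq S$ of $P$ such that $X$ crosses $Le$ and $X\cap P$ crosses $e$.
\item If $X$ is separated from the boundary and $X\cap P$ is not an interval of $P$, then $X$ is in the interior.
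\item If all members of the corner are admissible, no rigid set properly contains $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let the crossing be at $a,u,b,w$ with $u,w\in X$, and put $e=\{a,b\}$. Then $X$ also crosses $L(S\cap e)$, so $e$ is a diagonal of $P$ contained in $S$. Suppose one of the arcs between $a$ and $b$, say the one containing $u$, has no point of $X\cap P$. Then $u\notin P$, and the side $\{x,y\}$ at $u$ is disjoint from $X$. So $X$ crosses $L\{x,y\}$ at $x,u,y,w$, a contradiction.

(2) Suppose $u\in X\setminus LP$. Let $a,b$ be the nearest points of $P\setminus X$ on either side of $u$, and let $S$ be the set of points of $P$ on the closed arc from $a$ through $u$ to $b$. As $X\cap P$ is not an interval, it has a point $w\notin S$. Then $X$ crosses $LS$ at $a,u,b,w$. Hence $X\subseteq LP$. Taking complements gives $L\subseteq X$.

(3) Let $u\notin P$, let $e$ be the side at $u$, and let $w\in P\setminus e$. One of $Le$ and $L\{w\}$ meets $e\cup\{u,w\}$ in a diagonal. Now apply Lemma \ref{rigid}.
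\end{proof}

Next let $K$ be a finite group of isometries preserving a finite subset $P$ of the circle, and suppose $K$ is not transitive on $P$. A \emph{run} is a maximal interval of $P$ contained in one orbit. An element of $K$ taking a point to its neighbor must be a reflection exchanging them, and two such reflections for adjacent sides would generate a transitive group. So each run is a single point, or a side whose ends are exchanged by a reflection in $K$. If the two points adjacent to a run form a diagonal, we call it an \emph{ear}.

\begin{lem}\label{ear}
Let $K$ be intransitive on $P$, with $|P|\geq4$. If $|P|=4$, assume that no element of $K$ exchanges the diagonals. Then for every $K$-invariant separated collection $\cB\subseteq2^P$, there is an ear $e$ which is separated from $\cB$ and from $\kappa(e)$ for all $\kappa\in K$.
\end{lem}

\begin{proof}
We may discard the intervals from $\cB$. We claim that, for intransitive $K$ and any size of $P$, some run contains no block of a member of $\cB$. We use induction on $|P|$. If $|P|\leq3$, then $\cB$ is empty.

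Otherwise, by Theorem \ref{gal} with $k=2$, some triangulation of $P$ is separated from $\cB$. One of its diagonals joins the two neighbors of a point $x$. Hence $\{x\}$ is not a block of a member of $\cB$, and the same holds for every point of the orbit $O$ of $x$. If $\{x\}$ is a run, we are done.

If not, $O$ is a union of two-point runs. Replace each by the midpoint of its arc, to obtain a smaller $K$-invariant set $P'$ whose runs correspond to those of $P$. For $X\subseteq P$, let $X'$ be the set of points of $P'$ whose whole preimage lies in $X$. Each point of $X'\setminus Y'$ has a preimage in $X\setminus Y$, so $\cB'=\{X'\mid X\in\cB\}$ is separated. If $A$ is a block of $X\in\cB$, then $A'\neq\emptyset$, since $A$ is not a single point of $O$. So the blocks $A$ of $X$ give distinct blocks $A'$ of $X'$. The claim for $\cB$ now follows from the claim for $\cB'$.

Let $B$ be a run as in the claim. The hypotheses give $|P|\geq|B|+3$, so $B$ determines an ear $e$. A set crossing $e$ has a block inside $B$, so $e$ is separated from $\cB$. The ends of $e$ are not in the orbit containing $B$, so no $\kappa(e)$ meets $B$ or crosses $e$.
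\end{proof}

\section{Symmetric tilings with holes}\label{tiling_sec}

Throughout this section $\cC$ is a maximal symmetric collection in $2^{[m]}$, and $\cD$ is the family of sets separated from all members of $\cC$. The family $\cD$ is $\Gamma$-invariant. By maximality, \emph{$\cC$ consists exactly of the admissible members of $\cD$.}

\begin{defn}
A frame $(L,P)$ is a \emph{hole} if $P$ is rigid and the boundary lies in $\cC$. It is \emph{blocked} if its corner lies in $\cC$, and $P$ has a triangulation all of whose diagonals $e$ satisfy $Le\in\cD\setminus\cC$.
\end{defn}

The next three lemmas show that blocked frames are holes. Fix a blocked frame $(L,P)$, and let $K$ be the group of plain elements of $\Gamma$ preserving $L$ and $P$. Call a diagonal $e$ of $P$ \emph{free} if $Le\in\cD$. No diagonal has $Le\in\cC$, since each belongs to the triangulation or crosses one of its diagonals.

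\begin{lem}\label{translates}
Let $e,f$ be free diagonals, and suppose $Le$ crosses $g\cdot Lf$ for some $g\in\Gamma$.
\begin{enumerate}
\item If $g$ is plain, then $g\in K$ and $e$ crosses $g(f)$.
\item If $g$ is twisted, then $g(f)=e$. Moreover $g\cdot L=LE$, where $E$ contains $e$ and has points strictly on both sides of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=Le$ and $Y=g\cdot Lf\in\cD$. For $a\in e$ we have $X\setminus\{a\}\in\cC$, so every quadruple at which $X$ and $Y$ cross contains $e$. Therefore $X\setminus Y=e$. In the same way, $Lf\setminus(g^{-1}\cdot X)=f$.

If $g$ is twisted, the last equation says $X\setminus Y=g(f)$. So $g(f)=e$ and $g\cdot L=Y\cup e\supseteq X$. Since $E\setminus e=Y\setminus X$, this proves (2).

If $g$ is plain, it says $Y\setminus X=g(f)$. So $e$ crosses $g(f)$, and $L=X\cap Y=g(L)$. Each side $\sigma$ of $g(P)$ then has $L\sigma\in\cC$. Hence $\sigma$ is not a diagonal of $P$ and crosses no side of $P$, so it misses the interior of the convex hull of $P$. The two convex hulls have a common interior point, where $e$ meets $g(f)$. It follows that $P\subseteq g(P)$, so $g\in K$.
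\end{proof}

\begin{lem}\label{blocked}
The set $P$ is rigid, and at least one of the following holds.
\begin{enumerate}
\item[(A)] $K$ is transitive on $P$.
\item[(B)] $|P|=4$, and an element of $K$ exchanges the diagonals.
\item[(C)] For some twisted $g$ with $g(P)=P$ and some free diagonal $e$, the sets $Le$ and $g\cdot Le$ cross.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (A) and (B) the set $P$ is rigid, so assume that both fail. Call a free diagonal \emph{tame} if it crosses none of its images under $K$. If $e$ is tame, then since $Le$ is not admissible, it crosses some $g\cdot Le$. We call any such set an \emph{obstacle} for $e$. By Lemma \ref{translates}, $g$ is twisted and $g(e)=e$. Unless $e$ is a diameter of the circle, $g$ is therefore the reflection exchanging the ends of $e$. Note also that $K$ preserves every tame diameter, since distinct diameters cross.

A \emph{conflict} is a pair of obstacles $g\cdot Le$ and $h\cdot Lf$ which cross each other. Lemma \ref{translates}(1) shows that $g^{-1}h\in K$ and that $e$ crosses $g^{-1}h(f)$. Applying $g$, we see that in a conflict
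\begin{equation}\label{conflict}
g^{-1}h\in K\quad\text{and}\quad e\text{ crosses }f.
\end{equation}

Let $\cE$ be a $K$-invariant set of tame diagonals with no conflict among their obstacles. Adding all these obstacles to $\cC$ gives a $K$-invariant separated collection $\cC^+$. Apply Lemma \ref{ear} to $\{X\cap P\mid X\in\cC^+\}$, and then Lemma \ref{frame}(1). This gives an ear $e$ with $Le$ separated from $\cC^+$. The ear is tame, and it is not in $\cE$, since $Le$ crosses its own obstacles. In particular, \emph{there is a conflict between obstacles of tame ears}; otherwise we could let $\cE$ be the set of all tame ears.

\emph{Case 1: $|P|=4$.} In a conflict, $e$ and $f$ are the two diagonals. As $K$ preserves both, \eqref{conflict} shows that $g$ does too. So (R2) and (C) hold.

\emph{Case 2: $|P|\geq5$, and $K$ contains a nontrivial rotation.} Let $i\mapsto i+\ell$ generate the rotations in $K$, with $\ell\mid m$. Let $e$ be a tame ear, with run $B$. If $e$ were a diameter, $K$ would contain the half-turn, and $|P|=2|B|+2$ would force $|B|=2$. The half-turn and the reflection reversing $B$ generate all isometries preserving $e$, so none of these would be twisted. Hence $e$ is not a diameter, and the reflection exchanging its ends is twisted. This forces $|B|=1$.

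Take a conflict between tame ears. Lifting $P$ periodically to $\ZZ$, we may write $e=\{a,b\}$ and $f=\{x,y\}$ with $a<x<b<y$ consecutive. Then $g(i)=a+b-i$ and $h(i)=x+y-i$. By \eqref{conflict}, $\ell$ divides $(x-a)+(y-b)$, so $y-a>\ell$. Thus $P$ has at most two points in each period, and exactly two since (A) fails. So $b=a+\ell$ and $y=x+\ell$, and the divisibility gives $x-a=\ell/2$. Hence $P$ is a regular polygon, and $g,h$ are its reflections through $x,b$. Conjugating by rotations, we obtain (R3) and (C).

\emph{Case 3: $|P|\geq5$, and $K$ contains no nontrivial rotation.} Here $|K|\leq2$. Every conflict involves a diameter. Indeed, otherwise $g$ and $h$ are reflections in the perpendicular bisectors of crossing chords, and $g^{-1}h$ is a nontrivial rotation. So we may let $\cE$ be the set of tame diagonals which are not diameters. We obtain a tame ear $e$ which is a diameter, with $Le$ separated from $\cC^+$.

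The group $K$ preserves $e$. It also preserves the run $B$ of $e$: either $|B|=2$ and $K$ is generated by the reflection reversing $B$, or the other side of $e$ has more points than $B$. Put $P'=P\setminus B$. Suppose Lemma \ref{ear} applied to $P'$. Using the collection $\cC^+\cup\{Le\}$ and the frame $(L,P')$, we would find as before a diagonal of $P'$ which is tame and not in $\cE$. This would be a second diameter not crossing $e$, which is absurd.

Hence $|P'|=3$, or $|P'|=4$ and $K$ exchanges the diagonals of $P'$. Either way $K=\{1,s\}$ for a reflection $s$, and each side of $e$ has at most two points of $P$. The axis of $s$ is perpendicular to $e$. Some side of $e$ has exactly two points, which $s$ exchanges, so this axis is not a diagonal of $P$. Thus $e$ is the only tame diameter, and there is a conflict $g\cdot Le$, $h\cdot Lf$.

The twisted element $g$ preserves $e$, so it is the half-turn or the reflection in $e$. By \eqref{conflict}, the same is true of $h$. As $f$ is not a diameter, $h$ is the reflection, and $f=\{u,h(u)\}$ with $s(u)\neq u$. Since $|P|\leq6$, we get $P=e\cup f\cup s(f)$. So (R4) and (C) hold.
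\end{proof}

\begin{lem}\label{ishole}
The blocked frame $(L,P)$ is a hole.
\end{lem}

\begin{proof}
Since $P$ is rigid, Lemmas \ref{rigid} and \ref{frame}(1) give $LS\in\cD$ for every $S\subseteq P$. It remains to show that members of the boundary are admissible. Suppose $LS$ crosses $g\cdot LS$ for an interval $S$ of $P$. By Lemma \ref{frame}(1), used twice, $Le$ crosses $g\cdot Lf$ for some diagonals $e,f$. We show that $g$ preserves the boundary. This is a contradiction, since the boundary is separated.

For plain $g$ this is Lemma \ref{translates}(1). Let $g$ be twisted, and write $g\cdot L=LE$ and $e=g(f)=\{a,b\}$. We have $E=[m]\setminus(L\cup g(L))$ and $|E|=m-2|L|$. We must prove $E=P=g(P)$.

First, $P\subseteq E$. Suppose $x\in P\setminus E$. The set $LE\setminus\{a\}=g\cdot L\{g^{-1}(a)\}$ is in $\cC$, so it is separated from $L\{a,x\}$. The two differences of these sets are $E\setminus\{a\}$ and $\{a,x\}$. Hence $E$ misses the open arc from $a$ to $x$ which avoids $b$. Similarly it misses the open arc from $x$ to $b$ which avoids $a$. But $E$ has points on both sides of $e$, a contradiction. The same argument for $g^{-1}$ gives $g(P)\subseteq E$.

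Second, if $g(P)=P$ then $E=P$. Indeed, let $u\in E\setminus P$, let $\sigma$ be the side at $u$, and let $w\in P\setminus\sigma$. Both $L\sigma$ and $LE\setminus\sigma=g\cdot L\,g^{-1}(\sigma)$ lie in $\cC$, and they cross at $\sigma\cup\{u,w\}$.

It remains to prove $g(P)=P$, using Lemma \ref{blocked}. In case (C), the two preceding steps apply to the twisted element given there, and show $|P|=m-2|L|=|E|$. So $P=E=g(P)$. In case (A), Lemma \ref{frame}(3) shows that $P$ is a whole $\Gamma_0$-orbit. So is $g(P)$, and both contain $e$. In case (B), let $\kappa\in K$ exchange the diagonals of $P$. The plain element $\kappa'=g\kappa g^{-1}$ exchanges the diagonals of $g(P)$, one of which is $e$. As $g(P)$ is disjoint from $L$ and from $\kappa'(L)$, the sets $Le$ and $\kappa'\cdot Le$ cross. So $\kappa'\in K$ by Lemma \ref{translates}(1), and $g(P)=e\cup\kappa'(e)=P$.
\end{proof}

\begin{prop}\label{structure}
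For each $F\in\cR$ there is exactly one hole $(L_F,F)$, and there are no other holes. The family $\cD\setminus\cC$ is the disjoint union of their interiors. If $\cV\supseteq\cC$ is a maximal separated collection, then $\cV^F=\{S\subseteq F\mid L_FS\in\cV\}$ is a maximal separated collection in $2^F$.
\end{prop}

\begin{proof}
Let $(L,F)$ be a hole. By Lemmas \ref{rigid} and \ref{frame}, we have $F\in\cR$, the interior lies in $\cD\setminus\cC$, and every $X\in\cD$ for which $X\cap F$ is not an interval is in the interior. In particular $F$ determines $L$. Now take a fine tiling whose vertex set contains $\cC$, and hence lies in $\cD$. A set obtained from an interior set by adding or removing a point outside $F$ is not in $\cD$. Consequently:
\begin{itemize}
\item[$(*)$] If a tile has a vertex in the interior of the hole $(L,F)$, then its type is contained in $F$, and all its vertices have the form $LS$ with $S\subseteq F$.
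\end{itemize}

Call a member of $\cD\setminus\cC$ \emph{stray} if it is interior to no hole. Suppose $X$ is a stray set of least size. By Theorem \ref{gal}, there is a fine tiling whose vertices include $\cC\cup\{X\}$. By $(*)$, if a tile has a stray vertex, each of its vertices is stray or in $\cC$, and those smaller than $X$ are in $\cC$.

Lemma \ref{down} gives a face $Z(L,e)$ with $X=Le$. Call a pair $f$ \emph{bad} if $Z(L,f)$ is a face and $Lf$ is stray. Intervals lie in $\cC$, so by Lemma \ref{down} such a face lies in two tiles. Neither has the form $Z(L\setminus\{w\},f\cup\{w\})$. For in that case $Lf\setminus\{x\}\in\cC$ for all three $x\in f\cup\{w\}$. A quadruple at which $Lf$ crosses one of its translates would then contain three points of $Lf$, which is impossible. So both tiles have the form $Z(L,f\cup\{w\})$, and the two points $w$ lie on opposite sides of $f$.

The types of the tiles $Z(L,T)$ are inscribed triangles with disjoint interiors. Those which can be reached from $e$ by passing through bad pairs triangulate a polygon $P$ with $|P|\geq4$. The diagonals of this triangulation are bad, and the sides of $P$ are not. Each of these tiles has a stray vertex, so the corner of $(L,P)$ lies in $\cC$. Thus $(L,P)$ is blocked. By Lemma \ref{ishole} it is a hole, and $X$ is in its interior. So there are no stray sets.

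Next, if $(L',F')$ is a hole and a rigid set $F$ shares a triple $T$ with $F'$, then $F\subseteq F'$. Indeed, each subset of $T$ is the intersection of $T$ with an interval of $F'$. So for $u\in F\setminus F'$, some member of the boundary would meet $T\cup\{u\}$ in a diagonal, contrary to Lemma \ref{rigid}. Every member of $\cD$ is a vertex of a fine tiling containing $\cC$, so $(*)$ now shows that distinct holes have disjoint interiors.

Let $F\in\cR$, and consider a tile of $\cV$ whose type $T$ lies in $F$. For $u\in F\setminus T$, one of its vertices meets $T\cup\{u\}$ in a diagonal. This vertex is not admissible, so it is interior to a hole $(L',F')$. By $(*)$ we have $T\subseteq F'$, and hence $F=F'$.

Finally, suppose $S\subseteq F$ is separated from $\cV^F$. A member of $\cV$ which is not of the form $L_FS'$ meets $F$ in an interval, so it is separated from $L_FS$ by Lemma \ref{frame}(1). Hence $L_FS\in\cV$.
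\end{proof}

Given $k$, put $r_F=k-|L_F|$, and call $F\in\cR$ \emph{active} if $2\leq r_F\leq|F|-2$. For $0<r<|F|$, Theorem \ref{gal} shows that $\cV^F$ has $(r-1)(|F|-r-1)$ members of size $r$ which are not intervals. Therefore
\begin{equation}\label{size}
|\cC_k|=k(m-k)+1-\sum_{F\text{ active}}(r_F-1)(|F|-r_F-1).
\end{equation}
The uniqueness of $L_F$ also gives
\begin{equation}\label{equiv}
L_{g(F)}=g\cdot L_F\quad(g\text{ plain}),\qquad L_{g(F)}=g\cdot(L_FF)\quad(g\text{ twisted}).
\end{equation}

\section{Counting orbits}\label{orbit_sec}

We count orbits by linearizing the Pl\"ucker relations. Write $\|e\|$ for the length of a chord $e$. For a finite subset $P$ of the circle, let $U(P,r)$ be the space of functions $\phi\colon\binom Pr\to\CC$ such that
\[[ab,uw]=[au,bw]+[aw,ub],\qquad\text{where }[e,f]=\|e\|\,\|f\|\,\bigl(\phi(Ne)+\phi(Nf)\bigr),\]
for all cyclically ordered $a,u,b,w\in P$ and all $N\in\binom P{r-2}$ avoiding them. Isometries and complementation respect these relations. Let $W(P,r)$ be the subspace of functions vanishing on intervals.

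Let $A$ be the space of complex functions $\psi$ on $\{\theta\in\mathbb R\mid\exp(\sqrt{-1}\theta)\in P\}$ with $\psi(\theta+2\pi)=(-1)^{r-1}\psi(\theta)$. Let $V\subseteq A$ be spanned by the functions
\[\psi_\lambda(\theta)=\exp(\sqrt{-1}\lambda\theta),\qquad\lambda\in\Lambda=\{-\tfrac{r-1}2,\,1-\tfrac{r-1}2,\,\ldots,\,\tfrac{r-1}2\}.\]
For regular $P$, this is the cyclically symmetric point studied by Karp \cite{Karp}. Use the values on one period as coordinates on $A$. By the Vandermonde formula, $V$ has Pl\"ucker coordinates $\Delta_I=\prod_{e\in\binom I2}\|e\|$. An isometry $\theta\mapsto\pm\theta+\alpha$ preserving $P$ acts on $A$, preserves $V$, and permutes Pl\"ucker coordinates up to a common sign.

\begin{lem}\label{tangent}
Restriction from $U(P,r)$ to the functions on any maximal separated collection in $\binom Pr$ is an isomorphism. As a representation of the isometry group of $P$, we have $U(P,r)\cong\CC\oplus\Hom(V,A/V)$.
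\end{lem}

\begin{proof}
Each square move determines the new value of $\phi$ from the old ones. So restriction is injective by Theorem \ref{ops}, and $\dim U(P,r)\leq r(|P|-r)+1$. Let $\dot\Delta$ be a tangent vector at $\Delta$ to the cone over the Grassmannian. Differentiating the three-term Pl\"ucker relations shows that $I\mapsto\dot\Delta_I/\Delta_I$ lies in $U(P,r)$. This is an equivariant embedding of the tangent space, which has dimension $r(|P|-r)+1$. Both claims follow.
\end{proof}

\begin{lem}\label{exact}
For each maximal symmetric collection $\cC\subseteq2^{[m]}$ and each $k$, there is an exact sequence
\[0\to\bigoplus_{F\text{ active}}W(F,r_F)\to U([m],k)\to\CC^{\cC_k}\to0.\]
The sum of these sequences over $k$ is $\Gamma$-equivariant, where $g$ acts on the left through the maps $2^F\to2^{g(F)}$ sending $S$ to $g(S)$ if $g$ is plain, and to $g(F\setminus S)$ if $g$ is twisted.
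\end{lem}

\begin{proof}
Take $\cV$ as in Proposition \ref{structure}. By Lemma \ref{tangent}, restriction to $\cC_k$ is surjective. Send $\phi$ in its kernel to the family of functions $S\mapsto\phi(L_FS)$ in $W(F,r_F)$. This map is injective, because the family determines $\phi$ on $\cV_k$. The dimensions agree by \eqref{size}, and equivariance follows from \eqref{equiv}.
\end{proof}

Suppose $\Gamma$ preserves $\binom{[m]}k$. Put $\Gamma_F=\{g\mid g(F)=F\}$ and $\delta(F,r)=\dim W(F,r)^{\Gamma_F}$. Taking invariants gives
\begin{equation}\label{orbits}
|\cC_k/\Gamma|=\dim U([m],k)^\Gamma-\sum_F\delta(F,r_F),
\end{equation}
where $F$ runs over representatives of the $\Gamma$-orbits of active sets.

\begin{lem}\label{defect}
Let $F$ be active, and $r=r_F$. If $|F|=4$, or if the plain rotations in $\Gamma_F$ are transitive on $F$, then $\delta(F,r)=0$. If $\Gamma\subseteq D_m$ is dihedral of order $2d$ and $F$ is an orbit of size $2d$, then
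\[\delta(F,r)=\left\lceil\tfrac12\min(r,2d-r)\right\rceil-1.\]
\end{lem}

\begin{proof}
If $|F|=4$, a function in $W(F,2)$ has opposite values on the two diagonals. Every rigid quadrilateral satisfies (R2), so an element of $\Gamma_F$ acts by $-1$.

If the plain rotations are transitive, a generator has distinct eigenvalues on $A$. So $\Hom(V,A/V)$ has no invariants, and the invariant functions in $U(F,r)$ are constant. Hence $\delta(F,r)=0$.

In the last case we may assume $r\leq d$, by complementation. Deform $F$ through free orbits of $\Gamma$ on the circle to a regular $2d$-gon. The spaces $U(F,r)$ have constant dimension, so they form a continuous family of representations, with constant character. We may thus assume that the points of $F$ have angles $\frac\pi d(\ZZ+\frac12)$, and that $\Gamma$ is generated by $\theta\mapsto\theta+2\pi/d$ and $\theta\mapsto-\theta$.

The functions $\psi_\lambda$, for $\lambda\in\frac{r-1}2+\ZZ$ taken modulo $2d$, give a basis of $A$, and $\psi_{\lambda+2d}=-\psi_\lambda$. The rotation-invariant maps $V\to A/V$ are those of the form $\psi_\lambda\mapsto z_\lambda\psi_{\lambda+d}$ for $\lambda\in\Lambda$. Such a map is invariant under the reflection exactly when $z_{-\lambda}=-z_\lambda$. So $\dim U(F,r)^\Gamma=1+\lfloor r/2\rfloor$. To get $\delta(F,r)$ we subtract the number of orbits of intervals of size $r$, which is two for even $r$ and one for odd $r$.
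\end{proof}

\section{Proof of the Main Results}\label{main_sec}

\begin{thm}\label{chord}
Every maximal symmetric collection $\cC\subseteq2^{[m]}$ satisfies
\[|\cC|=\sum_{i=0}^3\binom mi-\sum_{F\in\cR}\binom{|F|-1}3.\]
The permutation representation of $\Gamma$ on $\CC^{\cC}$, and hence the number of orbits, is independent of $\cC$.
\end{thm}

\begin{proof}
Sum \eqref{size} over $k$, using $\sum_{r=2}^{p-2}(r-1)(p-r-1)=\binom{p-1}3$. By Lemma \ref{exact}, the character of $\CC^\cC$ is that of $\bigoplus_kU([m],k)$ minus that of $\bigoplus_{F\in\cR}\bigoplus_rW(F,r)$. Neither depends on $\cC$.
\end{proof}

From now on $0<k<m$, and $\Gamma$ preserves $\binom{[m]}k$. That is, either $\Gamma=\Gamma_0$ or $m=2k$.

\begin{lem}\label{levels}
The maximal symmetric collections in $\binom{[m]}k$ are exactly the collections $\cC_k$, with $\cC$ a maximal symmetric collection in $2^{[m]}$.
\end{lem}

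\begin{proof}
Every symmetric collection in $\binom{[m]}k$ lies in some $\cC_k$. So it suffices to show that $\cC_k\subseteq\cC'_k$ implies equality. Let $F$ be active for $\cC$, and let $(L,F)$ and $(L',F)$ be the holes of $\cC$ and $\cC'$. Suppose $u$ lies in exactly one of $L,L'$, and let $\sigma$ be the side of $F$ at $u$. If $u\in L'$, choose an interval $S\supseteq\sigma$ of $F$ of size $r_F$ and a point $w\in F\setminus S$; then $LS$ crosses $L'\{w\}$. If $u\in L$, choose an interval $S$ of size $r_F$ disjoint from $\sigma$; then $LS$ crosses $L'\sigma$. Both are impossible, since all these sets lie in $\cC'$. So $L=L'$, and \eqref{size} gives $|\cC'_k|\leq|\cC_k|$.
\end{proof}

\begin{lem}\label{heights}
Let $\cC$ be a maximal symmetric collection in $2^{[m]}$.
\begin{enumerate}
\item Suppose $\Gamma\neq\Gamma_0$. If $F\in\cR$ is preserved by a twisted element, then $r_F=|F|/2$. If $F\in\cR$ is a $\Gamma_0$-orbit preserved by no twisted element, then it is not active.
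\item Suppose $\Gamma=\Gamma_0$. Every orbit with at least four points lies in $\cR$. The orbits on $[m]$ can be ordered $O_1,O_2,\ldots$ so that $L_{O_i}=O_1\cup\cdots\cup O_{i-1}$ whenever $|O_i|\geq4$, and every ordering arises from some $\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F,F'\in\cR$ be distinct $\Gamma_0$-orbits. Then $|\Gamma_0|\geq4$, so $\Gamma_0$ contains a nontrivial rotation. Two separated sets invariant under this rotation are nested, because its orbits interlace. By \eqref{equiv}, the sets $L_F$, $L_FF$, $L_{F'}$, $L_{F'}F'$ therefore form a chain. As $F\cap F'=\emptyset$, we get
\begin{equation}\label{stack}
L_FF\subseteq L_{F'}\quad\text{or}\quad L_{F'}F'\subseteq L_F.
\end{equation}

(1) For twisted $g$, equation \eqref{equiv} gives $|L_{g(F)}|=2k-|L_F|-|F|$. If $g(F)=F$, this says $r_F=|F|/2$. If $F$ is a $\Gamma_0$-orbit and $F'=g(F)\neq F$, then \eqref{stack} gives $r_F\geq|F|$ or $r_F\leq0$.

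(2) Given an ordering, the sets $O_1\cup\cdots\cup O_{i-1}\cup S$, with $S$ an interval of $O_i$, form a symmetric collection. Any maximal symmetric collection containing it has the stated holes, and in particular $O_i\in\cR$ when $|O_i|\geq4$. Conversely, given $\cC$, the $\Gamma$-invariant sets $L_F$ and $L_FF$, for orbits $F\in\cR$, form a chain. Refine it to a maximal chain of $\Gamma$-invariant sets.
\end{proof}

Call $\Gamma$ \emph{exceptional} if it is a dihedral subgroup of $D_m$ of order $2d\geq6$, with orbits of both sizes $d$ and $2d$ on $[m]$. Complementation commutes with $\Gamma$, so there is no loss in assuming $k\leq m/2$.

\begin{thm}\label{main}
Let $1\leq k\leq m/2$, and consider the symmetric weakly separated collections in $\binom{[m]}k$ which are maximal by inclusion.
\begin{enumerate}
\item If $\Gamma$ contains no plain reflection, they all have the same size.
\item If $\Gamma$ is not exceptional, they all have the same number of orbits.
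\item Let $\Gamma$ be exceptional of order $2d$, and write $k=qd+j$ with $0\leq j<d$. They all have the same number of orbits if and only if $k\leq2$, or
\[\lceil j/2\rceil=\lceil(d-j)/2\rceil\quad\text{and}\quad\bigl(d\leq4\text{ or }qm/d\text{ is odd}\bigr).\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{levels}, we may use \eqref{size} and \eqref{orbits}. From the definition of rigidity, each $F\in\cR$ is preserved by a twisted element, or is a $\Gamma_0$-orbit, or is a quadrilateral whose diagonals are exchanged by a plain reflection. Sets of the last kind do not occur in (1), and contribute nothing to \eqref{orbits}, by Lemma \ref{defect}.

If $\Gamma\neq\Gamma_0$, Lemma \ref{heights}(1) shows that the contributions of the first two kinds do not depend on $\cC$. This proves (1) and (2) in that case. If $\Gamma$ is a group of $d$ rotations, then $\cR$ is empty for $d\leq3$, and consists of the orbits for $d\geq4$. Let $j$ be the residue of $k$ modulo $d$. By Lemma \ref{heights}(2), there is one active set if $2\leq j\leq d-2$, with $r_F=j$, and otherwise there is none. Again (1) and (2) follow.

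Now let $\Gamma\subseteq D_m$ contain a reflection and have order $2d$. If $d\leq2$, all rigid sets are quadrilaterals, and (2) holds. Let $d\geq3$, and call orbits of sizes $d$ and $2d$ \emph{short} and \emph{long}. Given an ordering of the orbits, divide the segment $[0,m]$ into consecutive pieces of lengths $|O_1|,|O_2|,\ldots$. Let $\delta$ be the sum in \eqref{orbits}. By Lemmas \ref{defect} and \ref{heights}(2), $\delta=\lceil\mu/2\rceil-1$ if $k$ lies strictly inside a long piece, at distance $\mu$ from its nearer end. Otherwise $\delta=0$. If all orbits have the same size, this does not depend on the ordering. This completes the proof of (2).

Let $\Gamma$ be exceptional, and put $\ell=m/d\geq3$. There are at most two short orbits, so there is one if $\ell$ is odd and there are two if $\ell$ is even. A long piece can therefore begin at $id$ for any $0\leq i\leq\ell-2$. A short piece can begin at $id$, for $0\leq i\leq\ell-1$, exactly when $i\ell$ is even. Since $q\leq\ell/2$, we have $q\leq\ell-2$. The possible values of $\delta$ are thus:
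\begin{itemize}
\item $0$ and $\lceil k/2\rceil-1$, if $q=0$;
\item $0$ and $\lceil d/2\rceil-1>0$, if $q>0$ and $j=0$;
\item $\lceil j/2\rceil-1$ and $\lceil(d-j)/2\rceil-1$, together with $0$ when $q\ell$ is even, if $q,j>0$.
\end{itemize}
In the last case, both ceilings are $1$ exactly when they are equal and $d\leq4$. In the first two cases, the displayed condition in (3) fails for all $k\geq3$. This proves (3).
\end{proof}

\begin{cor}\label{positroid}
Let $\cM\subseteq\binom{[m]}k$ be a positroid such that $\cM$ and the set of members of its necklace $\cI$ are $\Gamma$-invariant. Whenever Theorem \ref{main} gives equal sizes, or equal numbers of orbits, the same holds for the maximal symmetric collections in $\cM$. In particular, if $\Gamma$ has no plain reflection and one of these collections is the set of face labels of a reduced plabic graph for $\cM$, then all of them are.
\end{cor}

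\begin{proof}
Among symmetric collections of $k$-element sets which lie outside $\cM$ and are separated from $\cI$, fix a maximal one $\mathcal O$. Let $\cA$ be a maximal symmetric collection in $\cM$. By Theorem \ref{inout}, $\cA\cup\mathcal O$ is symmetric. It is maximal, since an orbit which could be added to it could be added to $\cA$ or to $\mathcal O$. Now apply Theorems \ref{main} and \ref{ops}.
\end{proof}

For the involution of \cite{Kar} there are no rigid sets. Then $\cA\cup\mathcal O$ has $k(m-k)+1$ members, so by Theorem \ref{inout} the collection $\cA$ is maximal among all collections in $\cM$. This is Karpman's purity theorem. For rotations, the proof of Theorem \ref{main} gives the following strengthening of \cite[Theorem 1.2]{CGHW}.

\begin{cor}
Let $\Gamma$ be generated by a plain rotation of order $d$, and let $j$ be the residue of $k$ modulo $d$. Every maximal symmetric collection in $\binom{[m]}k$ has size $k(m-k)+1$ if $j=0$, and size
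\[k(m-k)+1-(j-1)(d-j-1)\]
otherwise. So for $k\equiv0,\pm1\pmod d$, every symmetric collection extends to the $\Gamma$-invariant set of face labels of a reduced plabic graph.
\end{cor}

The group $\Gamma$ acts on the totally positive Grassmannian $\Gr_{>0}(k,m)$ by permuting Pl\"ucker coordinates. In \cite{Kar}, symmetric face labels give coordinates on the fixed locus. The same is true for any single symmetry, even when no symmetric plabic graph exists.

\begin{cor}
Let $\Gamma$ be cyclic, with $c\notin\Gamma$, and let $\cA$ be a maximal symmetric collection in $\binom{[m]}k$. The Pl\"ucker coordinates indexed by $\cA$ give a bijection from $\Gr_{>0}(k,m)^\Gamma$ to the positive functions on $\cA/\Gamma$, modulo scaling.
\end{cor}

\begin{proof}
We use two known facts. Positive values on a maximal separated collection in $\binom Pr$ extend uniquely to a positive Pl\"ucker vector \cite{MS}. Up to scale, there is exactly one positive Pl\"ucker vector invariant under the one-step rotation of $P$ \cite{Karp}.

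Write $\cA=\cC_k$, and fix invariant positive values on $\cA$. As $\Gamma$ is cyclic, each active $F$ is a quadrilateral or an orbit of the plain rotations. The values on the sets $L_FS$, for intervals $S$ of size $r_F$, extend uniquely to a $\Gamma_F$-invariant positive Pl\"ucker vector on $\binom F{r_F}$. For a quadrilateral, the two diagonal coordinates are equal, and the Pl\"ucker relation gives their product. For an orbit, use the second fact. By uniqueness, these extensions give a $\Gamma$-invariant function on $\cD_k$.

Take $\cV$ as in Proposition \ref{structure}, and let $\Delta$ be the positive Pl\"ucker vector agreeing with this function on $\cV_k$. Each $S\mapsto\Delta_{L_FS}$ is a positive Pl\"ucker vector, determined by its values on $\cV^F$. So $\Delta$ agrees with the function on all of $\cD_k$. Hence $\Delta$ and its translates agree on $\cV_k$, and $\Delta$ is invariant. Conversely, any invariant positive Pl\"ucker vector with the given values on $\cA$ restricts to our function on $\cD_k$, and so equals $\Delta$.
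\end{proof}

\begin{rmk}\label{examples}
Two small examples illustrate the limits of Theorem \ref{main}. First let $m=6$ and $k=2$, with the plain reflection $i\mapsto7-i$. Adding either $\{25\}$ or $\{13,46\}$ to the six sides gives a maximal symmetric collection. Both have five orbits, but their sizes differ. We do not classify the cases in which the sizes happen to agree for a group with a plain reflection.

Next let $m=9$ and $k=3$, and let $\Gamma\subseteq D_9$ be generated by $i\mapsto i+3$ and $i\mapsto-i$. The nine intervals form two orbits. Adding
\[\{124,\ 245,\ 457,\ 578,\ 178,\ 128\}\]
gives a symmetric collection with three orbits and $15$ members. It lies in $\cC_3$ when the long orbit $\{1,2,4,5,7,8\}$ comes first, and then $|\cC_3|\leq19-4$ by \eqref{size}. So it is maximal. Yet adding instead
\[\{369\}\cup\{346,\ 679,\ 139,\ 356,\ 689,\ 239\}\]
gives a symmetric collection with four orbits and $16$ members.
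\end{rmk}

\end{document}
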